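# APMF in $O(n^2)$: Gomory-Hu Tree for Dense Graphs in Deterministic Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that builds a Gomory-Hu tree of a simple graph with $n$ nodes and $m$ edges in time $O(m)+n^{3/2+o(1)}$. All-Pairs Maximum-Flow (APMF) in simple graphs therefore has time complexity $\Theta(n^2)$, and the tree takes linear time whenever $m\ge n^{3/2+\varepsilon}$. This improves the randomized $n^{2+o(1)}$ bound of Abboud, Krauthgamer and Trabelsi (FOCS 2021). At these densities it also improves the best later bounds, which are $\tilde O(m+n^{3/2})$ with randomization and $m^{1+o(1)}$ without it.

The algorithm extends to weighted graphs. For integer weights and any threshold $k$, it computes in time $O(m)+n^{1+o(1)}\sqrt k$ a sparsifier with $n^{1+o(1)}\sqrt k$ edges that exactly preserves every minimum $(s,t)$-cut of value at most $k$. This size is optimal up to the $n^{o(1)}$ factor. Finally, we show that a polynomial improvement of the additive term in the running time would require progress on bipartite matching.

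## 1 Introduction

How much harder is it to find all the pairwise connectivities of a graph than to read the graph? The study of this question starts with a theorem from 1961, which says that all the answers fit in one tree.

**Theorem 1.1 (Gomory and Hu [GH61]).** *For every undirected weighted graph $G$ there is a weighted tree on $V(G)$ with the following property. For all $s\ne t$, deleting any lightest edge of the tree path between $s$ and $t$ splits $V(G)$ into a minimum $(s,t)$-cut of $G$, whose value is the weight of that edge.*

Given such a *Gomory-Hu tree*, one traversal from each node solves APMF in $O(n^2)$ time. The difficulty lies in building the tree. For simple graphs (unweighted, with no parallel edges), Abboud, Krauthgamer and Trabelsi [AKT21b] did so in randomized time $n^{2+o(1)}$. Later work reached $\tilde O(m+n^{3/2})$ with randomization [ALPS23, BLL+21] and $m^{1+o(1)}$ deterministically [AKL+25], even for weighted graphs.

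All of these bounds exceed the input size by a polylogarithmic or subpolynomial factor. A faster Max-Flow algorithm would not by itself remove this factor, since the known reductions to Max-Flow have an overhead of their own.

**Open Question 1.2.** *Can APMF in simple graphs be solved in $O(n^2)$ time? Can a Gomory-Hu tree of a dense graph be built in linear time?*

**Main Result.** We answer both questions positively for simple graphs, and without randomization.

**Theorem 1.3.** *A Gomory-Hu tree of a simple graph with $n$ nodes and $m$ edges can be constructed deterministically in time $O(m)+n^{3/2+o(1)}$. In particular, APMF in simple graphs can be solved deterministically in time $O(n^2)$.*

The bound for APMF matches the size of the output. The bound for the tree matches the size of the input when $m\ge n^{3/2+\varepsilon}$ for a fixed $\varepsilon>0$.

**Weighted Graphs.** Theorem 1.3 is the case $k=n$ of a more general result. Throughout, weights are positive integers bounded by $n^{O(1)}$. A *$k$-partial tree* represents minimum cuts for all pairs whose connectivity is at most $k$ (see Section 2.1).

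**Theorem 1.4.** *Given a weighted graph and an integer $k\ge1$, a $k$-partial tree can be constructed deterministically in time $O(m)+n^{1+o(1)}\sqrt k$. In particular, a Gomory-Hu tree can be constructed in time $O(m)+n^{1+o(1)}\sqrt\Delta$, where $\Delta$ is the maximum weighted degree.*

Thus APMF takes $O(n^2)$ time even with weights as large as $n^{1-\varepsilon}$. Likewise, the tree takes $O(m)$ time in every regular simple graph of degree at least $n^\varepsilon$. For comparison, Nagamochi-Ibaraki sparsification [NI92] followed by [AKL+25] gives $O(m)+n^{1+o(1)}k$. The quadratic saving in $k$ comes from a new sparsifier. We write $\delta_G(S)$ for the value of the cut $S$ in $G$.

**Theorem 1.5.** *Given a weighted graph $G=(V,E)$ and an integer $k\ge1$, one can compute deterministically, in time $O(m)+n^{1+o(1)}\sqrt k$, a weighted graph $H$ with $V\subseteq V(H)$, at most $2n$ nodes and at most $n^{1+o(1)}\sqrt k$ edges, such that:*

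- *(a) $\delta_G(R\cap V)\le\delta_H(R)$ for every $R\subseteq V(H)$;*
- *(b) for all $s,t\in V$ and every minimum $(s,t)$-cut $S$ of $G$ of value at most $k$, some $\hat S\subseteq V(H)$ satisfies $\hat S\cap V=S$ and $\delta_H(\hat S)=\delta_G(S)$.*

Proposition 5.1 shows that the number of edges is optimal up to the $n^{o(1)}$ factor.

**Linear Time for All Graphs?** For simple graphs with $m\le n^{3/2}$ and $\Delta=\Theta(n)$, our bound is no better than the known ones. The same is true for general graphs with weights of order $n$. At both thresholds, even the single-pair problem contains dense bipartite matching, for which we know of no linear-time algorithm.

**Theorem 1.6.** *Consider computing the maximum-flow value between a single pair of nodes in an undirected graph.*

1. *If this takes $O(n^2)$ time for weights at most $n$, then the maximum matching size of a bipartite graph with $q$ nodes per side can be computed in $O(q^2)$ time.*
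2. *If this takes $O(m+n^{3/2})$ time in simple graphs, then one can decide in $O(q^3)$ time whether $q$ given bipartite graphs, each with $q$ nodes per side, all have perfect matchings.*

### 1.1 Prior Work

**Algorithms for Gomory-Hu Tree.** The first subcubic algorithm for simple graphs appeared in [AKT21a]. The $n^{2+o(1)}$ bound was obtained in [AKT21b] and, independently, by Li, Panigrahi and Saranurak [LPS21]. It was followed by $\tilde O(n^2)$ for weighted graphs [AKL+22, Zha21], and then by the bounds in the table.

| Reference | Graphs | Type | Time |
|---|---|---|---|
| [AKT21b, LPS21] | simple | randomized | $n^{2+o(1)}$ |
| [ALPS23] with [BLL+21] | weighted | randomized | $\tilde O(m+n^{3/2})$ |
| [AKL+25] | weighted | deterministic | $m^{1+o(1)}$ |
| Theorem 1.3 | simple | deterministic | $O(m)+n^{3/2+o(1)}$ |
| Theorem 1.4 | weighted | deterministic | $O(m)+n^{1+o(1)}\sqrt\Delta$ |

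For small thresholds, Korhonen [Kor24] finds the $k$-edge-connected components in time $O(m)+k^{O(k^2)}n$. A quantum algorithm for Gomory-Hu trees of simple graphs, with running time $n^{7/4+o(1)}$, is reported in [Sen26].

**Sparsifiers for Minimum Cuts.** The closest work is that of Kenneth-Mordoch and Krauthgamer [KK26], which builds on the friendly cut sparsifiers of [AKT22]. They replace dense clusters of a simple graph by stars and obtain a graph with $\tilde O(n^{3/2})$ edges that preserves a minimum cut for every pair. They apply it in the cut-query, streaming and dynamic models. We take this *star transform* from them.

We add two things. First, their clusters come from an expander decomposition of the input, and the known deterministic algorithms for this take superlinear time. Edge sampling would be the natural shortcut for a randomized algorithm; we give a deterministic one. Second, their analysis relies on simplicity, and they raise the extension to weighted graphs as an open direction. We handle weights by choosing differently which edges to replace.

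**Other Ingredients.** Expander decompositions with demands were applied to minimum cuts in [LP20, AKT21b]. The term *unbreakable* comes from parameterized algorithms [CLP+14]. Contraction of dense clusters is combined with sparse certificates in [KT19]. One of our steps is a version of the flow-based trimming of [SW19], and another rests on the nesting phenomenon familiar from parametric minimum cuts [GGT89].

### 1.2 Technical Overview

Let $r\approx\sqrt k$. Call a set of nodes *unbreakable* if every cut of value $O(k)$ leaves at most $r$ of its nodes, the *minority*, on one of the two sides. We partition the graph into unbreakable clusters with about $nr$ edges between them. We then replace almost all edges inside each cluster by a star.

#### 1.2.1 Finding Clusters in Constant Time per Edge

We can afford expander decompositions only on graphs with about $nr$ edges. So we make the degrees uniform by splitting nodes, let every node pick slightly more than $r$ *arbitrary* edges, and decompose the picked edges. Most nodes land in parts of size well above $r$, although most unpicked edges may run between parts.

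A small cut can be rounded to a union of parts by moving only $r$ nodes. Because the degrees are uniform, the rounded cut is still fairly small. Its edges therefore all lie in a sparse certificate of the graph in which the large parts are contracted. The edges outside this certificate form unbreakable components, and they are at least half of all edges. Repeating on the remaining edges costs $O(m+m/2+\cdots)=O(m)$, plus the decompositions.

#### 1.2.2 Making Stars Exact by Halving Them

A star overestimates a cut exactly when some replaced edge has both endpoints in the minority. With weights, this does happen for minimum cuts. For example, divide a unit-weight clique into triples and make two edges of each triple very heavy. Minimum cuts now remove whole triples, so the third edge of a triple must not be replaced, although it is as light as any other.

To find all such edges at once, we give every star *half* its proper weight and compute a Gomory-Hu tree of the resulting sparse graph. The discount makes it cheaper to pull nodes away from a cluster. After a trimming step that stops clusters from interfering with each other, an uncrossing argument shows that the discounted cuts enclose all the problematic edges. These cuts still remove at most $r$ nodes from a cluster, and they come from a single tree. Hence they enclose at most $nr$ replaced edges, and we can restore all of them.

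## 2 Preliminaries

We work on a word RAM with $\Theta(\log n)$-bit words. The input $G=(V,E)$ has weights $w$ and has no loops or parallel edges. (Parallel edges can be merged in $O(m+n)$ time by radix sort.) We may assume that $k$ is at most the total weight, so $k\le n^{O(1)}$. We fix
$$r:=\lceil\sqrt{2k}\,\rceil .$$

For an edge set $F$, let $V(F)$ be its set of endpoints, and let $F[S]$ be the set of its edges with both endpoints in $S$. Let $\delta_F(S)$ be the total weight of its edges with exactly one endpoint in $S$. The function $\delta_F$ is submodular. Let $d_F(v)$ be the weighted degree of $v$ in $F$, and let $d_F(S)=\sum_{v\in S}d_F(v)$. Then
$$d_F(S)=\delta_F(S)+2w(F[S]).\tag{2.1}$$
An $(s,t)$-cut is a set that contains $s$ but not $t$. Its minimum value in a graph $J$ is $\lambda_J(s,t)$.

### 2.1 Gomory-Hu Trees and Partial Trees

A *$k$-partial tree* [HKP07] is a weighted tree whose nodes form a partition of $V$, with the following property. Whenever $\lambda_G(s,t)\le k$, the nodes $s,t$ lie in different parts, and every lightest edge on the path between these parts has weight $\lambda_G(s,t)$ and induces a minimum $(s,t)$-cut. For $k\ge\Delta$ this is a Gomory-Hu tree. Tree edges of weight $0$ are allowed.

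We apply the following algorithms only to graphs that have already been sparsified.

**Theorem 2.1 ([BCK+23]; [AKL+25, Theorem 1.1]).** *In a graph with $m$ edges and polynomially bounded integer weights, a maximum $(s,t)$-flow and a Gomory-Hu tree can each be computed deterministically in time $m^{1+o(1)}$.*

### 2.2 Nagamochi-Ibaraki Certificates

**Lemma 2.2 ([NI92]).** *Given an unweighted multigraph with $N$ nodes and $M$ edges, and an integer $c\ge1$, one can find deterministically in time $O(N+M)$ a set of at most $cN$ edges that contains all edges of every cut of value at most $c$.*

### 2.3 Expander Decomposition

**Lemma 2.3 (from [LS21, Corollary 2.5]).** *There is an integer $\beta=n^{o(1)}$ for which the following holds. Let $J$ be a graph whose size and positive integer weights are bounded by $n^{O(1)}$. Let $\emptyset\ne U\subseteq V(J)$, and let $1\le\phi\le n^{O(1)}$. In deterministic time $(|V(J)|+|E(J)|)\,n^{o(1)}$ one can partition $V(J)$ so that the edges between parts have total weight at most $\beta\phi|U|$, and every $S\subseteq V(J)$ satisfies*
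$$\sum_{\text{parts }X}\min\{|X\cap U\cap S|,\ |(X\cap U)\setminus S|\}\le\delta_J(S)/\phi .\tag{2.2}$$

*Proof.* The cited result takes demands $\mu(v)\in\{0\}\cup[1,n^{O(1)}]$ and a parameter $\rho\ge1$; we set its parameter $\epsilon$ to $1$. In time $\tilde O(|E(J)|\,n^{O(1/\rho)})$ it returns a partition with weight at most $\mu(V(J))$ between parts. Every cut of the subgraph induced by a part has value at least $1/\beta$ times the smaller demand of its two sides, where $\beta=(\log n)^{O(\rho^4)}$.

Take $\rho=\lceil\log^{1/5}n\rceil$, and let $\mu$ equal $\beta\phi$ on $U$ and $0$ elsewhere. Summing the last guarantee over the parts gives (2.2). ∎

### 2.4 Stars and Spread Edge Sets

To *star* a nonempty edge set $L$ is to delete it, add a new node $z$ called the *hub*, and join $z$ to each $v\in V(L)$ by an edge of weight $d_L(v)$. Suppose a cut $R$ separates exactly the nodes $M\subseteq V(L)$ from $z$. By (2.1), the star contributes to this cut
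$$d_L(M)=\delta_L(R\cap V)+2w(L[M]).\tag{2.3}$$
The next definition controls the error term.

**Definition 2.4.** A set $L\subseteq E$ is *spread* if $w(e)\le d_L(v)/(8r)$ for every $e\in L$ and both endpoints $v$ of $e$.

If $L$ is spread, then every node of $V(L)$ has at least $8r$ edges in $L$.

**Lemma 2.5.** *Let $L$ be spread and let $F\subseteq L$. Let $M'\subseteq M\subseteq V$ with $|M|\le r$, and put $P=M\setminus M'$. Then*
$$\delta_F(M)-\delta_F(M')\ \ge\ d_F(P)-\tfrac14 d_L(P).$$
*In particular, $\delta_L(M)\ge\frac34d_L(M)$.*

*Proof.* By (2.1), the left side equals $d_F(P)-2w(F[M]\setminus F[M'])$. Every edge of $F[M]\setminus F[M']$ has an endpoint $v\in P$. Each such $v$ has at most $r$ edges of $L$ into $M$, and they weigh at most $d_L(v)/8$ in total. ∎

**Lemma 2.6.** *Given $F\subseteq E$, one can find a spread $L\subseteq F$ with $|F\setminus L|=O(|V(F)|\,r\log n)$ in time $O(|F|+|V(F)|\,r\log^2n)$.*

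*Proof.* Start with $L=F$. While the heaviest edge at some node $v$ has weight above $d_L(v)/(8r)$, delete this edge and charge it to $v$. Such a deletion multiplies $d_L(v)$ by less than $1-1/(8r)$. The degree $d_L(v)$ starts at $n^{O(1)}$, never grows, and is at least $1$ before each charge. So $v$ is charged $O(r\log n)$ times.

Keep the edges of each node in a binary heap, built in linear time. A deletion takes $O(\log n)$ time, and only its two endpoints need to be checked again. ∎

## 3 Partitioning into Unbreakable Clusters

**Definition 3.1.** A set $X\subseteq V$ is *unbreakable* if $\min\{|X\cap S|,|X\setminus S|\}\le r$ for every $S\subseteq V$ with $\delta_G(S)\le2k$.

The definition refers to cuts of the whole graph $G$, so subsets of unbreakable sets are unbreakable.

**Theorem 3.2.** *In deterministic time $O(m)+n^{1+o(1)}r$ one can partition $V$ into unbreakable clusters so that the edges between clusters have total weight at most $2\beta rn$.*

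The main step covers half of any large edge set by unbreakable sets, which may overlap. Let $D:=96\beta r$.

**Lemma 3.3.** *Let $E'\subseteq E$ have $m'\ge8nD$ edges. In deterministic time $O(m')+n^{1+o(1)}r$ one can find disjoint subsets of $E'$, called pieces, such that:*

- *the pieces together contain at least $m'/2$ edges;*
- *$V(F)$ is unbreakable for every piece $F$;*
- *$\sum_F|V(F)|\le48n$.*

*Proof.* The construction ignores weights. Let $h=\lfloor m'/(8n)\rfloor$. Then $h\ge D$ and $m'/(16n)\le h\le m'/(8n)$.

Split each node of $V(E')$ into *copies* and distribute its edges of $E'$ among them. Every copy receives exactly $h$ edges and is called *full*, except for at most one copy per node, which receives fewer. The resulting graph $\Gamma$ is simple and has maximum degree at most $h$. Its number of nodes is
$$N\le 2m'/h+n\le3m'/h\le48n.$$
Now perform the following steps.

1. Each full copy picks $D$ of its edges arbitrarily. Apply Lemma 2.3 to the graph of picked edges on all $N$ copies, with $U$ the set of all copies and $\phi=r$. Call a part *large* if it has at least $D/2$ copies.
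2. Let $\Gamma_1$ be the subgraph of $\Gamma$ induced by the union of the large parts. Contract each large part in $\Gamma_1$, ignore loops, and apply Lemma 2.2 with $c=2rh$. Let $C$ be the edge set returned.
3. Let $\Gamma_2$ be the uncontracted graph $\Gamma_1$ with $C$ deleted. The pieces are the nonempty edge sets of the connected components of $\Gamma_2$, viewed as subsets of $E'$.

The decomposition runs on at most $ND=n^{1+o(1)}r$ edges, and everything else takes $O(m')$ time. Each copy lies in at most one component, so $\sum_F|V(F)|\le N$. The next two claims complete the proof.

**Claim 3.4.** *$\Gamma_2$ has at least $m'/2$ edges.*

*Proof.* At most $nh\le m'/8$ edges touch a copy that is not full.

A full copy outside the large parts has at least $D/2$ picked edges leaving its part, because $\Gamma$ is simple. At most $\beta rN$ picked edges run between parts, so there are at most $4\beta rN/D=N/24$ such copies. They touch at most $hN/24\le m'/8$ edges.

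Finally, there are at most $2N/D$ large parts, so $|C|\le4rhN/D\le12rm'/D\le m'/8$. At least $5m'/8$ edges remain. ∎

**Claim 3.5.** *$V(F)$ is unbreakable for every piece $F$.*

*Proof.* Let $\delta_G(S)\le2k\le r^2$, and let $\tilde S$ be the set of all copies of nodes in $S$. Weights are at least $1$, so $\tilde S$ cuts at most $r^2$ edges of $\Gamma$.

Let $S^*$ be the union of the parts that have more than half of their copies in $\tilde S$. By (2.2), $S^*$ and $\tilde S$ differ in at most $r$ copies. Hence $S^*$ cuts at most $r^2+rh\le2rh$ edges of $\Gamma$. Since $S^*$ is a union of parts, it defines a cut of value at most $c$ in the contracted graph of Step 2. All edges of $\Gamma_1$ that it cuts therefore lie in $C$.

It follows that the component of $\Gamma_2$ that gives $F$ lies on one side of $S^*$. If it lies inside $S^*$, then every node of $V(F)\setminus S$ has a copy in $S^*\setminus\tilde S$, so $|V(F)\setminus S|\le r$. Otherwise, symmetrically, $|V(F)\cap S|\le r$. ∎

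This proves Lemma 3.3. ∎

*Proof of Theorem 3.2.* Apply Lemma 3.3 repeatedly to the edges not yet in a piece, until fewer than $8nD$ remain. Their number halves in each round. So there are $O(\log n)$ rounds, the total time is $O(m)+n^{1+o(1)}r$, and $\sum_F|V(F)|=O(n\log n)$ over all pieces.

Apply Lemma 2.6 to each piece $F$ to obtain a spread set $L_F$. Let $A$ be obtained from $G$ by starring every nonempty $L_F$, each with its own hub. The number of edges of $A$ is $O(nD+nr\log^2n)=n^{1+o(1)}r$. Apply Lemma 2.3 to $A$ with $U=V$ and $\phi=2r$. The clusters are the nonempty intersections of the parts with $V$. These steps fit in the time bound.

Each starred edge $uv$ contributes its weight to the two edges of a path from $u$ to $v$ through a hub. If $u$ and $v$ lie in different parts, one of these two edges runs between parts. So the weight between clusters in $G$ is at most the weight between parts in $A$, which is at most $2\beta rn$.

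Now let $\delta_G(S)\le2k$. Each $V(L_F)$ is unbreakable, so we can place its hub on a side of the cut from which at most $r$ nodes of $V(L_F)$ are separated. By Lemma 2.5, its star then contributes at most $\frac43\delta_{L_F}(S)$. This extends $S$ to a cut of $A$ of value at most $\frac43r^2$. By (2.2), every cluster has at most $r$ nodes on one of the two sides of $S$. ∎

## 4 Gomory-Hu Tree in Linear Time for Dense Graphs

### 4.1 An Exact Sparsifier

This subsection proves Theorem 1.5.

**The Algorithm.** We compute edge sets $L_0\supseteq L_1\supseteq L_2$ inside the clusters, and star the last of them.

1. Compute the clusters of Theorem 3.2. Let $B$ be the set of edges between clusters.

2. Apply Lemma 2.6 to $E\setminus B$ to obtain a spread set $L_0$. Let $K=E\setminus(B\cup L_0)$.

3. Find the unique maximal minimizer $Z\subseteq V$ of the submodular function
$$f(M):=\delta_K(M)+\tfrac14d_{L_0}(M)-d_B(M).$$

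4. Apply Lemma 2.6 to $L_0[V\setminus Z]$ to obtain a spread set $L_1$. Call a cluster $X$ *active* if $L_1[X]\ne\emptyset$.

5. Obtain $H_1$ from $G$ by starring $L_1[X]$, with a hub $z_X$, for every active $X$, and then *halving the weights of all star edges*. Compute a Gomory-Hu tree $T_1$ of $H_1$.

6. For each node $v$ of an active cluster $X$, define its *label* as the first edge of weight at most $k$ on the path in $T_1$ from $z_X$ to $v$. If there is no such edge, $v$ has no label. Obtain $L_2$ from $L_1$ by removing every edge whose two endpoints are labeled and have the same label.

7. Output the graph $H$ obtained from $G$ by starring each nonempty set $L_2[X]$, with full weights.

We first record a property used in both parts of the analysis. The clusters are disjoint, so $L_1[X]$ is spread for each $X$. An active cluster $X$ thus has more than $8r$ nodes. If $\delta_G(S)\le k$, then exactly one of $X\cap S$ and $X\setminus S$ has at most $r$ nodes. We call it the *minority* of $X$ under $S$.

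For a cut $R$ of $H_1$, we define the *minority* of $X$ to be the set of nodes of $X$ that $R$ separates from $z_X$. The following claim justifies the name.

**Claim 4.1.** *If $\delta_{H_1}(R)\le k$, then the minority of every active cluster $X$ under $R$ has at most $r$ nodes.*

*Proof.* The hub $z_X$ has more than $8r$ neighbors, each attached by an edge of weight at least $4r$. At most $k/(4r)\le r$ of these edges are cut. So more than $r$ nodes of $X$ lie on the side of $z_X$. By (2.3), $\delta_G(R\cap V)\le2\delta_{H_1}(R)\le2k$. Since $X$ is unbreakable, at most $r$ of its nodes lie on the other side. ∎

**Running-Time Analysis.** We begin with the sizes of the two sparse graphs.

**Claim 4.2.** *Both $H_1$ and $H$ have at most $2n$ nodes and at most $n^{1+o(1)}r$ edges.*

*Proof.* Each graph has at most $n$ hubs and at most $n$ star edges, so it suffices to bound $|E\setminus L_2|$.

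We have $|B|\le w(B)\le2\beta rn$. The two calls to Lemma 2.6 discard $O(nr\log n)$ edges. Since $f(Z)\le f(\emptyset)=0$, the number of edges of $L_0$ touching $Z$ is at most
$$d_{L_0}(Z)\le4d_B(Z)\le8w(B)\le16\beta rn .$$

Finally, consider the nodes of a cluster $X$ with a given label $e$. The tree edge $e$ induces a cut of $H_1$ of value at most $k$ that separates all of them from $z_X$. By Claim 4.1 there are at most $r$ of them. Every edge of $L_1$ lies inside a cluster, so $|L_1\setminus L_2|\le nr$. ∎

Steps 1, 2 and 4 take $O(m)+n^{1+o(1)}r$ time.

For Step 3, build an undirected network on $V\cup\{\sigma,\tau\}$. It contains the edges of $K$ with their weights multiplied by $4$. For each $v\in V$ it also contains an edge $\sigma v$ of weight $4d_B(v)$ and an edge $v\tau$ of weight $d_{L_0}(v)$, omitting edges of weight $0$. The cut $\{\sigma\}\cup M$ has value $4f(M)+4d_B(V)$. So $Z$ consists of the nodes of $V$ that cannot reach $\tau$ in the residual graph of a maximum flow. The network has $O(nr\log n)$ edges.

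By Theorem 2.1 and Claim 4.2, this flow and the tree $T_1$ take $n^{1+o(1)}r$ time. (To compute $T_1$, temporarily double all weights to make them integral.)

To find the labels, contract the edges of $T_1$ heavier than $k$ and root the resulting tree. The first edge on a path from $a$ to $b\neq a$ is the parent edge of $a$, unless $b$ is a descendant of $a$. In that case it is found by binary search among the children of $a$ in depth-first order. All labels thus take $O(n\log n)$ time.

The remaining work is a constant number of scans of $E$. The total time is $O(m)+n^{1+o(1)}\sqrt k$.

**Correctness.** Property (a) is immediate from (2.3). For (b), we show that no edge of $L_2$ lies inside a minority under a minimum cut. The first claim deals with minorities that contain neither terminal. We need it in both $G$ and $H_1$.

**Claim 4.3.** *Let $J\in\{G,H_1\}$ and $a,b\in V(J)$, and let $R$ be a minimum $(a,b)$-cut of $J$ of value at most $k$. Let $M$ be the minority of an active cluster $X$ under $R$. If $a,b\notin M$, then $M\subseteq Z$.*

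*Proof.* By complementing $R$ and swapping $a,b$ if necessary, assume that $M=R\cap X$, and that $z_X\notin R$ in the case $J=H_1$. We have $|M|\le r$. Let $P=M\setminus Z$. Then $R\setminus P$ is also an $(a,b)$-cut. We bound $\delta_J(R)-\delta_J(R\setminus P)$ from below, one type of edge at a time.

- The edges of $B$ contribute at least $-d_B(P)$.
- The edges of $K$ lie inside clusters, so they contribute exactly $\delta_K(M)-\delta_K(M\cap Z)$.
- If $J=G$, the remaining edges are those of $L_0$. They also lie inside clusters, and by Lemma 2.5 they contribute at least $\frac34d_{L_0}(P)$.
- If $J=H_1$, the remaining edges are those of $L_0\setminus L_1$ and the halved stars. By Lemma 2.5, applied with $L=L_0$ and $F=L_0\setminus L_1$, they contribute at least
$$d_{L_0\setminus L_1}(P)-\tfrac14d_{L_0}(P)+\tfrac12d_{L_1}(P)\ \ge\ \tfrac14d_{L_0}(P).$$

In both cases, the minimality of $R$ and the submodularity of $f$ give
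$$0\ \ge\ \delta_J(R)-\delta_J(R\setminus P)\ \ge\ f(M)-f(M\cap Z)\ \ge\ f(M\cup Z)-f(Z).$$
So $M\cup Z$ minimizes $f$. Since $Z$ is the maximal minimizer, $M\subseteq Z$. ∎

The second claim deals with a minority that contains a terminal. This is where halving the stars is used.

**Claim 4.4.** *Let $S$ be a minimum $(s,t)$-cut of $G$ of value at most $k$. Let $M$ be the minority of an active cluster $X$ under $S$, and suppose $s\in M$. Then all nodes of $M\cap V(L_1)$ are labeled and have the same label.*

*Proof.* For an active cluster $Y$, write $g_Y(\cdot)$ for the contribution of $L_1[Y]$ to a cut of $G$, and $h_Y(\cdot)$ for the contribution of its halved star to a cut of $H_1$.

Extend $S$ to $\hat S\subseteq V(H_1)$ by placing each hub $z_Y$ on the side opposite to the minority $M_Y$ of $Y$. By Lemma 2.5,
$$h_Y(\hat S)=\tfrac12d_{L_1}(M_Y)\le\delta_{L_1}(M_Y)=g_Y(S).\tag{4.1}$$
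Hence $\delta_{H_1}(\hat S)\le\delta_G(S)\le k$. Since $s\in M$, we have $M=S\cap X$ and $z_X\notin\hat S$. Therefore $\lambda_{H_1}(s,z_X)\le k$.

Let $e$ be a lightest edge on the path in $T_1$ between $s$ and $z_X$, and let $R$ be the side of $T_1-e$ that contains $s$. Then $e$ has weight at most $k$, and $R$ is a minimum $(s,z_X)$-cut of $H_1$. The set $R\cup\hat S$ is an $(s,z_X)$-cut of $H_1$, and $S\cap R$ is an $(s,t)$-cut of $G$. Thus
$$\big[\delta_{H_1}(R\cup\hat S)-\delta_{H_1}(R)\big]+\big[\delta_G(S\cap R)-\delta_G(S)\big]\ \ge\ 0.\tag{4.2}$$
We split the left side into three kinds of contributions.

*The edges of $E\setminus L_1$.* These appear in both graphs with the same weights. By submodularity, they contribute at most $0$.

*An active cluster $Y\ne X$.* Its contribution is
$$h_Y(R\cup\hat S)-h_Y(R)+g_Y(S\cap R)-g_Y(S).$$
Neither $s$ nor $z_X$ belongs to $Y$. By Claim 4.3, the minority of $Y$ under $R$ lies in $Z$, and $Z$ is disjoint from $V(L_1)$. So $V(L_1[Y])\cup\{z_Y\}$ lies entirely on one side of $R$. If it lies inside $R$, both $h_Y$ terms vanish and the $g_Y$ terms cancel. If it lies outside $R$, the contribution equals $h_Y(\hat S)-g_Y(S)$, which is at most $0$ by (4.1).

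*The cluster $X$.* Since $z_X\notin R\cup\hat S$, its contribution is
$$\tfrac12d_{L_1}(M\setminus R)+\delta_{L_1}(M\cap R)-\delta_{L_1}(M).$$
By Lemma 2.5, this is at most $-\frac14d_{L_1}(M\setminus R)$.

Comparing with (4.2), we get $d_{L_1}(M\setminus R)=0$, that is, $M\cap V(L_1)\subseteq R$. The paths in $T_1$ from $z_X$ to the nodes of $R$ all coincide up to and including $e$. Since $e$ has weight at most $k$, these paths have the same first edge of weight at most $k$. ∎

To prove (b), let $S$ be a minimum $(s,t)$-cut of $G$ of value at most $k$, and let $M$ be the minority of an active cluster under $S$. There are three cases.

- If $s,t\notin M$, then $M\subseteq Z$ by Claim 4.3, so $L_1[M]=\emptyset$.
- If $s\in M$, then by Claim 4.4 all edges of $L_1[M]$ are removed in Step 6.
- If $t\in M$, the same follows by applying Claim 4.4 to the minimum $(t,s)$-cut $V\setminus S$.

In every case $L_2[M]=\emptyset$. Extend $S$ to $H$ by placing each hub opposite to the minority of its cluster. By (2.3), each star contributes exactly as much as the edges it replaced. This proves (b), and with it Theorem 1.5. ∎

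### 4.2 From the Sparsifier to the Tree

We now prove Theorem 1.4. Properties (a) and (b) have the following consequences for $s,t\in V$. We always have $\lambda_H(s,t)\ge\lambda_G(s,t)$. If $\lambda_G(s,t)\le k$, then equality holds, and every minimum $(s,t)$-cut of $H$ restricts to a minimum $(s,t)$-cut of $G$. What remains is to remove the hubs from a Gomory-Hu tree of $H$.

**The Algorithm.**

1. Compute $H$ by Theorem 1.5, and a Gomory-Hu tree $T_H$ of $H$ by Theorem 2.1.
2. Put each node of $T_H$ in its own group, and process the edges of $T_H$ from heaviest to lightest. If the groups at both ends of an edge contain a node of $V$, *retain* the edge. Otherwise contract it, merging the two groups. Call the resulting tree $T$.
3. Contract the edges of $T$ heavier than $k$, delete the hubs from the groups, and output the result.

**Correctness.** During Step 2, each group contains at most one node of $V$. A group with no node of $V$ touches no retained edge, so it is an entire component of the forest of processed edges. At the end of Step 2, each group therefore contains exactly one node of $V$, and we may regard $T$ as a tree on $V$.

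Fix distinct $s,t\in V$. Let $e$ be the last edge to be processed on their path in $T_H$, so $e$ has weight $\lambda_H(s,t)$. When $e$ is reached, its endpoints are joined by processed edges to $s$ and to $t$. By the previous paragraph, both of its groups contain nodes of $V$, so $e$ is retained.

The path between $s$ and $t$ in $T$ consists of the retained edges of their path in $T_H$. Hence every lightest edge on it has weight $\lambda_H(s,t)$ and induces the restriction to $V$ of a minimum $(s,t)$-cut of $H$. If $\lambda_G(s,t)\le k$, such an edge survives Step 3, has weight $\lambda_G(s,t)$, and induces a minimum $(s,t)$-cut of $G$. So the output is a $k$-partial tree.

**Running Time.** Step 1 takes $O(m)+n^{1+o(1)}\sqrt k$ time, and Steps 2 and 3 take $O(n\log n)$. This proves Theorem 1.4.

In a simple graph all connectivities are below $n$, so taking $k=n$ gives a Gomory-Hu tree. Traversing it once from each node lists all maximum-flow values in $O(n^2)$ time. This proves Theorem 1.3. ∎

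## 5 A Barrier at $n\sqrt k$

Both results of this section use one gadget. It applies the classical simulation of directed cuts by undirected ones (cf. [PR75]). We connect copies of it in series, in the spirit of the layered graphs of [KL98].

Let $(P\cup Q,F)$ be an unweighted bipartite graph with $|P|=|Q|=q$. Its *gadget* between two new nodes $a,b$ has the following edges, omitting those of weight $0$:

- the edges of $F$, with weight $1$;
- an edge $pb$ of weight $d_F(p)$ for each $p\in P$;
- an edge $au$ of weight $d_F(u)$ for each $u\in Q$;
- an edge $ab$ of weight $q^2-|F|$.

Let $S$ be an $(a,b)$-cut with indicator vector $x$. Each $pu\in F$ accounts for $|x_p-x_u|+x_p+(1-x_u)$ in its value. This equals $3$ if $x_p=1$ and $x_u=0$, and equals $1$ otherwise. Therefore
$$\delta(S)=q^2+2\,\big|\{pu\in F:\ p\in S,\ u\notin S\}\big|.\tag{5.1}$$

**Proposition 5.1.** *For $1\le k\le n^2/9$, some graphs on at most $n$ nodes require $\Omega(n\sqrt k/\log n)$ edges in any graph $H$ that has at most $2n$ nodes, has polynomially bounded integer weights, and satisfies (a) and (b) of Theorem 1.5.*

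*Proof.* Let $q=\lfloor\sqrt k\rfloor$ and $g=\lfloor(n-1)/(2q+1)\rfloor$. Take nodes $a_0,\dots,a_g$, and place the gadget of an arbitrary bipartite graph $(P_i\cup Q_i,F_i)$ between $a_{i-1}$ and $a_i$. By (5.1), $\lambda(a_0,a_g)=q^2\le k$. A minimum cut pays $q^2$ in one gadget, with $a_{i-1}$ inside and $a_i$ outside, and pays nothing elsewhere.

Let $p\in P_i$ and $u\in Q_i$. If $pu\in F_i$, then no minimum cut contains $p$ but not $u$. If $pu\notin F_i$, then one does: take $a_0,\dots,a_{i-1}$, all earlier gadgets, $p$, and the neighbors of $p$ in $Q_i$. So the family of minimum $(a_0,a_g)$-cuts determines every $F_i$.

By (a) and (b), $H$ determines this family. Hence $H$ encodes $gq^2=\Omega(n\sqrt k)$ bits, while each of its edges is described by $O(\log n)$ bits. ∎

*Proof of Theorem 1.6.* Form the *matching gadget* by adding unit edges from $a$ to all of $P$ and from all of $Q$ to $b$. This adds $|P\setminus S|+|Q\cap S|$ to (5.1). The edges counted in (5.1) are exactly those not covered by $(P\setminus S)\cup(Q\cap S)$. So the minimum cut value is $q^2$ plus the size of a minimum vertex cover. By König's theorem it equals $q^2+\nu$, where $\nu$ is the maximum matching size.

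Deleting the edge $ab$ changes every $(a,b)$-cut by the same known amount. It leaves a graph with $2q+2$ nodes and weights at most $q$. This proves the first statement.

For the second, place the matching gadgets of the $q$ given graphs in series on $a_0,\dots,a_q$. Make the graph simple as follows.

- Replace each $a_i$ by a clique $C_i$ on $12q$ nodes.
- Replace an edge of weight $j\le q$ between $a_i$ and a node $v$ of a bipartite graph by $j$ edges from $v$ to distinct nodes of $C_i$.
- Replace the edge $a_{i-1}a_i$, of weight at most $q^2$, by that many distinct edges between the first $q$ nodes of $C_{i-1}$ and the first $q$ nodes of $C_i$.
- Join a new node $s$ to each node of $C_0$ by $q$ paths of length two with new middle nodes. Join a new node $t$ to $C_q$ in the same way.

The result has $\Theta(q^2)$ nodes and $\Theta(q^3)$ edges, and is built in $O(q^3)$ time. Each clique node has at most $6q$ edges leaving its clique.

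Suppose a cut splits a clique, with $j\le6q$ nodes on the smaller side. Moving these nodes across saves $j(12q-j)\ge6qj$ edges and adds at most $6qj$. So some minimum $(s,t)$-cut splits no clique. Separating $s$ from $C_0$, or $t$ from $C_q$, costs at least $12q^2>q^2+q$. It follows that
$$\lambda(s,t)=q^2+\min_i\nu_i,$$
where $\nu_i$ is the maximum matching size of the $i$-th graph. All the graphs have perfect matchings exactly when $\lambda(s,t)=q^2+q$, and the assumed algorithm decides this in $O(q^3)$ time. ∎

## 6 Conclusion

APMF has deterministic time complexity $\Theta(n^2)$ in simple graphs, and more generally for integer weights up to $n^{1-\varepsilon}$. The algorithm spends amortized constant time on each input edge. All flow computations and expander decompositions run on graphs with $n^{1+o(1)}\sqrt k$ edges.

The natural next step is to remove the restriction on the weights.

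**Open Question 6.1.** *Can APMF be solved in $O(n^2)$ time for all polynomially bounded weights?*

By Theorem 1.6, a positive answer would also compute the size of a maximum bipartite matching in $O(n^2)$ time. By Proposition 5.1, sparsifiers that preserve all minimum cuts cannot give a polynomial saving in that regime, so a different approach seems to be needed.
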